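# Equivocations under Rényi Information Measures: A Short Proof via Mixed Norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the first-order asymptotics of the Rényi equivocation of a hashed memoryless source with side information, the subject of the main theorem of Hayashi and Tan. One argument covers all orders in $[0,2]$, both the ordinary and the Gallager-type security measure, and every almost universal$_2$ hash function. We embed the security measure in a family of mixed norms whose logarithm is convex in two parameters. The converse is then the monotonicity of these norms, and Hölder's inequality turns the leftover hash bound for orders above one into the tight bound for orders below one. For orders below one, the originally printed formulas are false on an interval of rates. We give a counterexample, prove the correct formulas at all rates, and recover the remaining assertions of the original theorem.

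**Index Terms.** Equivocation, privacy amplification, conditional Rényi entropies, universal hashing, mixed norms, strong converse exponent.

## I. Introduction

Let $(A^n,E^n)$ be a discrete memoryless source whose second component is known to an adversary. A publicly chosen hash function maps $A^n$ to one of about $\mathrm e^{nR}$ values. When $R$ is too large, the output cannot be both uniform and independent of the adversary's view, and the Rényi divergence from this ideal grows linearly in $n$. The main theorem of Hayashi and Tan [1, Theorem 1] concerns the smallest possible growth rate, for Rényi orders $\alpha\in[0,2]$ and for two security measures.

### A. Motivations

For $\alpha\ge1$, the theorem follows quickly from a leftover hash lemma. The difficulty lies in the orders $\alpha<1$. There, [1] uses the Cramér and Gärtner–Ellis theorems, the method of types and a minimax theorem, with separate arguments for the two measures. Moreover, the resulting formulas are too large at intermediate rates (Section III), so the theorem cannot be proved exactly as printed. Our aim is to prove its correct form by elementary means.

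### B. Main Contributions

1. We determine the growth rate for all $\alpha\in[0,2]$, all $R\ge0$ and both measures, and show that every almost universal$_2$ hash function attains it (Theorem 1). The contribution is the proof. It rests on the inequalities of Hölder and Jensen and on the first-order condition at a minimum. It uses no auxiliary source, variational formula, minimax theorem, type class or probabilistic limit theorem, and it does not distinguish between ranges of $R$.

2. We deduce the printed formulas for $\alpha<1$ outside the intermediate range of rates. Inside that range, we show that they are upper bounds which can be strict (Corollary 1).

The idea is as follows. We define a convex function $\Lambda(u,v)$ whose value at $(1,\alpha)$ controls the security measure. On the diagonal $u=v$, it is explicit and does not depend on the hash function. Just above the diagonal, the leftover hash lemma bounds it from above. Convexity then bounds it from below on the other side of the diagonal, which is where $(1,\alpha)$ lies when $\alpha<1$.

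### C. Related Works

Hayashi and Tan published a correction [2] to their paper. Its text was not available to us, so our comparisons are with the arXiv text of [1]. We claim priority neither for noticing the error nor for the corrected formulas.

The closest work is that of Li, Li and Yu [3], who determined the growth rate of the ordinary measure for all $\alpha>0$ in terms of a two-parameter conditional entropy. Our converse, like theirs, uses the fact that hashing cannot increase such an entropy. Yu and Tan [4] treated sources without side information. At $\alpha=1/2$, the Gallager-type measure was treated by Li and Yao [5], and the ordinary one by Berta and Yao [6] and by Rubboli and Tomamichel [7]. Both [5] and [7] allow quantum side information.

The established route to the direct part for $\alpha<1$ is a change of measure. One rewrites the answer as an optimization of relative entropies over an auxiliary source and then applies an order-one result to that source; see [5] and the variational expression in [3]. Li, Qiu and Zhang [8] developed a norm-based alternative for quantum soft covering, using $K$-functionals and interpolation spaces, and noted that it adapts to privacy amplification for $\alpha\in(1/2,1)$. Berta, Cheng and Tomamichel [9] obtained one-shot bounds and exact second-order asymptotics for both measures when $0<\alpha<1$.

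Our ingredients are classical. Lemma 2 is the hashing bound of Bennett *et al.* [10] in the form due to Hayashi [11] (see also [1, Lemma 1]), applied to a power of the source distribution. The log-convexity of mixed norms is standard [12]. Bounding a low moment from below by two higher ones goes back to Littlewood [13]. We have not seen these ingredients combined in this way for the present problem.

### D. Paper Organization

Section II fixes notation. Section III states the theorem and compares it with [1]. Section IV states three one-shot bounds, from which Section V derives the asymptotic results. Section VI concludes, and the appendices prove the one-shot bounds.

## II. Preliminaries and Information Measures

### A. Conditional Rényi Entropies

Random variables take finitely many values, and values of the side information or the seed that have probability zero are discarded. Logarithms are natural, $|t|^+=\max\{t,0\}$, and $0^0=0$. For a function $F\ge0$ of the side information, let

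$$
\|F\|_r:=\Big(\sum_e P_E(e)F(e)^r\Big)^{1/r},\qquad \|F\|_\infty:=\max_e F(e).
$$

For $\alpha\ne1$, the conditional Rényi entropy $H_\alpha(A|E)$ and its Gallager form $H_\alpha^\uparrow(A|E)$ are the two cases of

$$
H_\alpha^\star(A|E):=\frac1{1-\alpha}\log\Big\|\sum_a P_{A|E}(a|\cdot)^\alpha\Big\|_r,
\qquad
r:=\begin{cases}1&\text{for }H_\alpha,\\ 1/\alpha&\text{for }H_\alpha^\uparrow,\end{cases}
\tag{1}
$$

where $1/0=\infty$. Throughout, $\star$ denotes either form and $r$ is the corresponding exponent. At $\alpha=1$, both forms are the Shannon conditional entropy $H(A|E)$. It is standard that $H_\alpha^\star$ is continuous and non-increasing in $\alpha$, and that $t\mapsto tH^\star_{1-t}$ is convex on $[0,1]$; see [3], [14].

For fixed $\alpha$ and $r$, define

$$
\psi(u):=\log\Big\|\Big(\sum_a P_{A|E}(a|\cdot)^{\alpha/u}\Big)^{u}\Big\|_r,\qquad u>0,
\tag{2}
$$

and put $\psi(0):=0$ when $\alpha=0$. Then

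$$
\psi(\alpha)=0,\qquad \psi(1)=(1-\alpha)H_\alpha^\star(A|E).
\tag{3}
$$

For $\alpha<1$, the function $\psi$ is continuously differentiable on $[\alpha,1]$. This is clear for $\alpha>0$. For $\alpha=0$, let $K(e)$ be the size of the support of $P_{A|E}(\cdot|e)$. Then $\psi(u)$ is either $\log\sum_eP_E(e)K(e)^u$ or $u\log\max_eK(e)$, and both are smooth.

### B. Rényi Security Criteria

A *random hash function* is a family of maps $f_X:\mathcal A\to\{1,\dots,M\}$ indexed by a public seed $X$ that is independent of $(A,E)$. Its security measures are

$$
C_\alpha^\star(f_X):=\log M-H_\alpha^\star(f_X(A)|EX).
$$

Thus $C_\alpha$ is the Rényi divergence of $P_{f_X(A)EX}$ from the product of the uniform distribution and $P_{EX}$. In $C_\alpha^\uparrow$, the second factor is optimized. For $\alpha\ne1$, definition (1) gives

$$
C_\alpha^\star(f_X)=\frac{\log\|Z\|_{L^r(P_E\times P_X)}}{\alpha-1},
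\qquad
Z(e,x):=\frac1M\sum_{m=1}^M\big(M P_{f_x(A)|E}(m|e)\big)^\alpha .
\tag{4}
$$

## III. Asymptotics of the Equivocation

**Definition 1** (cf. [15]). A random hash function is *$\epsilon$-almost universal$_2$* if $\Pr\{f_X(a)=f_X(a')\}\le\epsilon/M$ whenever $a\ne a'$.

Uniform random binning has this property with $\epsilon=1$. Increasing $\epsilon$ weakens the condition, so we may always assume that $\epsilon\ge1$.

**Theorem 1** (Asymptotics of the Equivocation). *Let $\frac1n\log M_n\to R\ge0$. Let $f_{X_n}$ range over all random hash functions from $\mathcal A^n$ to $\{1,\dots,M_n\}$, applied to the source $P_{AE}^n$. For $s\in[0,1]$,*

$$
\lim_{n\to\infty}\frac1n\inf_{f_{X_n}}C^\star_{1+s}(f_{X_n})=\big|R-H^\star_{1+s}(A|E)\big|^+ .
\tag{5}
$$

*For $s\in(0,1]$, with $\psi$ defined by (2) at $\alpha=1-s$,*

$$
\lim_{n\to\infty}\frac1n\inf_{f_{X_n}}C^\star_{1-s}(f_{X_n})=\frac1s\max_{t\in[0,s]}\big\{tR-\psi(1-s+t)\big\}.
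\tag{6}
$$

*For any fixed $\epsilon$, every sequence of $\epsilon$-almost universal$_2$ hash functions attains these limits.*

In the Gallager case, $\psi(1-s+t)=tH^\uparrow_{(1-s)/(1-s+t)}(A|E)$. In the ordinary case with $s<1$, it equals $t\,\widetilde H_{(1-s)/(1-s+t),\,1-s}(A|E)$, where $\widetilde H$ is the two-parameter entropy of [3].

Equation (5) is the statement of [1, Theorem 1] for orders at least one. To compare the statements for $\alpha=1-s$, put

$$
\hat R^\star_{-s}:=\frac{\mathrm d}{\mathrm dt}\,tH^\star_{1-t}(A|E)\Big|_{t=s},
\qquad
\phi(t):=\log\Big\|\sum_aP_{A|E}(a|\cdot)^{1-t}\Big\|_r ,
$$

with a left derivative at $s=1$. In the notation of [1], $\phi(t)$ is $tH_{1-t}$ in the ordinary case and $tH_{1-t|1-s}$ in the Gallager case. The limit asserted in [1] is $R-H^\star_{1-s}(A|E)$ for $R\ge\hat R^\star_{-s}$, and

$$
U(R):=\frac1s\max_{t\in[0,s]}\{tR-\phi(t)\}
\tag{7}
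$$

for $R\le\hat R^\star_{-s}$. The second assertion is false.

**Example 1.** Let $E$ be constant, so that the two forms coincide. Take $P_A=(16/17,\,1/17)$, $s=3/4$ and $M_n=2^n$. Then $\hat R_{-s}=\log17-\frac83\log2>\log2=R$, so the second assertion applies. Choosing $t=1/2$ in (7) gives

$$
U(R)\ge\tfrac23\big(\log2-H_{1/2}(A)\big)=\tfrac13\log\tfrac{1156}{625}>0.204 .
$$

However, for every $n$, the identity map achieves

$$
\tfrac1nC_{1/4}=\log2-H_{1/4}(A)=\tfrac13\log\tfrac{136}{81}<0.173 .
$$

The converse in [1] depends on its Lemma 4. The proof of that lemma evaluates the average of $\sum_m(q_m+M^{-1}-2q_m^{1-s}M^{-s})$, where the $q_m$ are the bin probabilities, as $1-2\mathrm e^{-sC_{1-s}}$. The correct value is $2-2\mathrm e^{-sC_{1-s}}$. The next result records what remains of the printed formulas.

**Corollary 1.** *Let $s\in(0,1]$, and let $L(R)$ be the limit in (6).*

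1. *If $R\ge\hat R^\star_{-s}$, then $L(R)=R-H^\star_{1-s}(A|E)$.*
2. *For all $R$, we have $L(R)\le U(R)$. Both sides vanish if $R\le H(A|E)$.*
3. *If $E$ is constant and $P_A$ is not uniform on its support, then $L(R)<U(R)$ whenever $H(A)<R<\hat R_{-s}$.*

## IV. One-Shot Bounds

Fix $\alpha\in[0,2]\setminus\{1\}$, one of the two forms, and a random hash function $f_X$. Put $w_e(a):=(MP_{A|E}(a|e))^\alpha$. We take three successive norms of $w$: within a bin, over the bins and the seed, and over the side information. For $u>0$ and $v\ge0$, let

$$
\begin{aligned}
W_v(e,x,m)&:=\Big(\sum_{a:f_x(a)=m}w_e(a)^{1/v}\Big)^{v},\\
N_{u,v}(e)&:=\Big(\mathbb E_X\,\frac1M\sum_{m}W_v(e,X,m)^{1/u}\Big)^{u},\\
\Lambda(u,v)&:=\log\|N_{u,v}\|_r .
\end{aligned}
$$

Here $W_0$ is the maximum of $w_e$ over the bin, and it is zero for an empty bin.

When $u=v$, the sums over $a$ and $m$ merge and the hash function disappears:

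$$
\Lambda(u,u)=(\alpha-u)\log M+\psi(u).
\tag{8}
$$

At the point $(1,\alpha)$, we have $N_{1,\alpha}(e)=\mathbb E_XZ(e,X)$. Note that $r\ge1$ if $\alpha<1$, and $r\le1$ if $\alpha>1$. By Jensen's inequality, $\|N_{1,\alpha}\|_r$ is therefore at most $\|Z\|_{L^r(P_E\times P_X)}$ in the first case and at least this quantity in the second. In both cases, (4) yields

$$
C_\alpha^\star(f_X)\le\frac{\Lambda(1,\alpha)}{\alpha-1},
\quad\text{with equality if $f_X$ is deterministic.}
\tag{9}
$$

### A. One-Shot Bounds for the Direct Parts

**Lemma 1.** *The function $\Lambda$ is jointly convex on $(0,\infty)\times[0,\infty)$.*

**Lemma 2.** *Let $f_X$ be $\epsilon$-almost universal$_2$ with $\epsilon\ge1$. If $0<u\le1$ and $u<v\le2u$, then*

$$
\Lambda(u,v)\le\max\{\Lambda(u,u),\Lambda(v,v)\}+\log(4\epsilon).
$$

### B. One-Shot Bound for the Converse Parts

**Lemma 3.** *For every random hash function and every $u>0$ in the closed interval with endpoints $1$ and $\alpha$,*

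$$
C_\alpha^\star(f_X)\ge\frac{(\alpha-u)\log M+\psi(u)}{\alpha-1}.
$$

## V. Proofs of the Asymptotic Results

### A. Proof of Theorem 1

Write $\Lambda_n$ for the function $\Lambda$ of the source $P_{AE}^n$ and the hash function $f_{X_n}$. Both the sum and the norm in (2) factorize over independent copies, so passing to $P_{AE}^n$ multiplies $\psi$ by $n$. Hence (8) gives

$$
\frac1n\Lambda_n(u,u)\to g(u):=(\alpha-u)R+\psi(u).
\tag{10}
$$

By (3), the right-hand side of (5) is $\max\{g(1),g(\alpha)\}/(\alpha-1)$ when $\alpha=1+s>1$. The right-hand side of (6) is $\big(\min_{u\in[\alpha,1]}g(u)\big)/(\alpha-1)$, where $\alpha=1-s$.

#### 1) Direct Parts

Let each $f_{X_n}$ be $\epsilon$-almost universal$_2$.

*a) Orders $1\le\alpha\le2$.* For $\alpha>1$, apply Lemma 2 at $(u,v)=(1,\alpha)$. Together with (9) and (10), this gives the upper bound in (5). For $\alpha=1$, use $C_1\le C_{1+s}$ and let $s\downarrow0$ in the bound just proved.

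*b) Orders $0\le\alpha<1$.* By (9), it suffices to show that

$$
\ell:=\liminf_{n\to\infty}\frac1n\Lambda_n(1,\alpha)\ge\min_{u\in[\alpha,1]}g(u).
$$

Fix $u\in(\alpha,1)$. Extend the segment from $(1,\alpha)$ to $(u,u)$ slightly past the diagonal, to the point

$$
(u_1,u_2):=(1+\delta)(u,u)-\delta(1,\alpha),\qquad\delta>0.
$$

For small $\delta$, we have $\alpha<u_1<u_2<\min\{1,2u_1\}$. Lemma 1 followed by Lemma 2 gives

$$
\begin{aligned}
(1+\delta)\Lambda_n(u,u)&\le\delta\Lambda_n(1,\alpha)+\Lambda_n(u_1,u_2)\\
&\le\delta\Lambda_n(1,\alpha)+\max_{i=1,2}\Lambda_n(u_i,u_i)+\log(4\epsilon).
\end{aligned}
$$

Divide by $n\delta$ and use (10) to obtain

$$
\ell\ge g(u)+\min_{i=1,2}\frac{g(u)-g(u_i)}{\delta}.
$$

Since $u-u_1=\delta(1-u)$ and $u-u_2=\delta(\alpha-u)$, letting $\delta\downarrow0$ yields

$$
\ell\ge g(u)+\min\big\{(1-u)g'(u),\ (\alpha-u)g'(u)\big\}.
\tag{11}
$$

The right-hand side is continuous on $[\alpha,1]$, so (11) also holds at the endpoints. Now let $u$ minimize $g$ on $[\alpha,1]$. Then $(y-u)g'(u)\ge0$ for every $y\in[\alpha,1]$. Both entries of the minimum in (11) are therefore non-negative, and $\ell\ge g(u)$, as required.

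#### 2) Converse Parts

For $\alpha\ne1$, Lemma 3 gives

$$
\liminf_{n\to\infty}\frac1n\inf_{f_{X_n}}C_\alpha^\star(f_{X_n})\ge\frac{g(u)}{\alpha-1}
$$

for every $u$ between $1$ and $\alpha$. The case $u=\alpha=0$ follows by continuity. Optimizing over $u$ gives the lower bounds in (5) and (6). For $\alpha=1$, use

$$
H(f_{X_n}(A^n)|E^nX_n)\le\min\{\log M_n,\ nH(A|E)\}.
$$

The direct and converse bounds agree, which proves the theorem. ∎

### B. Proof of Corollary 1

Let $\alpha=1-s$, $t\in(0,s]$ and $u=\alpha+t$. For a probability vector $p$, Hölder's inequality gives

$$
\sum_ap(a)^{1-t}=\sum_a\big(p(a)^{\alpha/u}\big)^u\,p(a)^{1-u}\le\Big(\sum_ap(a)^{\alpha/u}\Big)^u ,
\tag{12}
$$

where the sums are over the support of $p$. Consequently,

$$
\psi(\alpha+t)\ge\phi(t)\ge tH^\star_{1-t}(A|E).
\tag{13}
$$

The second inequality is an identity in the ordinary case. In the Gallager case, it follows from $\|\cdot\|_{1/(1-s)}\ge\|\cdot\|_{1/(1-t)}$. The three terms in (13) vanish at $t=0$ and agree at $t=s$.

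If $R\ge\hat R^\star_{-s}$, the concave function $tR-tH^\star_{1-t}$ is maximized over $[0,s]$ at $t=s$. By (13), the same holds for the objective in (6). This proves part 1. Part 2 follows from (13) and $H^\star_{1-t}(A|E)\ge H(A|E)$.

In part 3, we have $\phi'(0)=H(A)<R<\hat R_{-s}=\phi'(s)$. Hence the objective in (7) is strictly below its maximum at both endpoints. For $0<t<s$, inequality (12) is strict because $P_A$ is not uniform on its support. The continuous objective in (6) is thus strictly below $sU(R)$ at every point of $[0,s]$, so $L(R)<U(R)$. ∎

## VI. Conclusion

### A. Summary

The first-order asymptotics of both Rényi security measures follow from three properties of one family of mixed norms: monotonicity, log-convexity and the leftover hash bound. Orders below one need no information about the hash function beyond what is already used for orders slightly above one.

### B. Future Research Directions

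We have not addressed the decay exponents or the second-order results of [1]. It would also be interesting to know whether the extrapolation across the diagonal works with quantum side information, where it might shorten the proofs in [5] and [7].

## Appendix A: Proof of Lemma 1

For a measure $\mu$ on a finite set and $F\ge0$, write $[F]_u:=(\int F^{1/u}\,\mathrm d\mu)^u$ and $[F]_0:=\max F$. Let $0<\lambda<1$ and $u_\lambda:=(1-\lambda)u_0+\lambda u_1$, and define $v_\lambda$ likewise. Hölder's inequality states that

$$
[F^{1-\lambda}G^\lambda]_{u_\lambda}\le[F]_{u_0}^{1-\lambda}[G]_{u_1}^{\lambda}
\qquad\text{for all }u_0,u_1\ge0 .
$$

We apply it three times. With the counting measure on a bin and $F=G=w_e$, it gives $W_{v_\lambda}\le W_{v_0}^{1-\lambda}W_{v_1}^\lambda$. With the product of $P_X$ and the uniform distribution on the bins, it then gives $N_{u_\lambda,v_\lambda}\le N_{u_0,v_0}^{1-\lambda}N_{u_1,v_1}^\lambda$. With $P_E$ and both indices equal to $1/r$, it finally gives

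$$
\Lambda(u_\lambda,v_\lambda)\le(1-\lambda)\Lambda(u_0,v_0)+\lambda\Lambda(u_1,v_1). \qquad ∎
$$

## Appendix B: Proof of Lemma 2

Fix $e$, and put $z:=w_e^{1/v}$, $S:=\sum_az(a)$ and $\gamma:=v/u-1\in(0,1]$. Then

$$
\begin{aligned}
N_{u,v}(e)^{1/u}
&=\frac1M\sum_az(a)\,\mathbb E_X\Big(\sum_{a':f_X(a')=f_X(a)}z(a')\Big)^\gamma\\
&\le\frac1M\sum_az(a)\Big(z(a)+\frac{\epsilon S}M\Big)^\gamma\\
&\le\frac1M\sum_az(a)^{1+\gamma}+\epsilon\Big(\frac SM\Big)^{1+\gamma}\\
&=N_{u,u}(e)^{1/u}+\epsilon N_{v,v}(e)^{1/u}.
\end{aligned}
$$

The first inequality uses the concavity of $y\mapsto y^\gamma$ and Definition 1. The second uses the subadditivity of this map and $\epsilon\ge1$. Since $u\le1$, subadditivity also gives $N_{u,v}\le\epsilon(N_{u,u}+N_{v,v})$.

Finally, $r\ge1/2$, so $\|F+G\|_r\le4\max\{\|F\|_r,\|G\|_r\}$. This follows from the triangle inequality if $r\ge1$, and from $(F+G)^r\le F^r+G^r$ otherwise. Taking logarithms completes the proof. ∎

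## Appendix C: Proof of Lemma 3

The $L^p$ norms of a probability measure are non-decreasing in $p$, while the $\ell^p$ norms are non-increasing in $p$. Hence $\Lambda(u,v)$ is non-increasing in $u$ and non-decreasing in $v$. It follows that $\Lambda(1,\alpha)\le\Lambda(u,u)$ if $\alpha\le u\le1$, and that $\Lambda(1,\alpha)\ge\Lambda(u,u)$ if $1\le u\le\alpha$. For a deterministic hash function, the lemma now follows from (8) and (9).

For a random hash function, this argument bounds $\|Z(\cdot,x)\|_r$ by the same constant for each seed value $x$. Taking the $L^r(P_X)$ norm preserves the bound, and (4) gives the claim. ∎
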